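# Income Risk, Capital Accumulation, and the Necessity of Land Bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper asks whether land must carry a bubble in the Aiyagari economy, where infinitely lived households save against uninsurable income risk. The bubble necessity theorem predicts that it must when rents grow more slowly than output but faster than the interest rate of the economy without land. We prove this for logarithmic utility and Cobb–Douglas technology, with any finite irreducible Markov income process, any initial wealth distribution, and rents of any size. In every equilibrium, the ratio of land value to output stays above an explicit floor at every date. The proof does not require the wealth distribution to converge. Neither the growth threshold nor the floor can be improved. For general technologies we give a sufficient condition, and we show that the comparison of growth rates alone is not enough.

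**Section 1. Introduction**

Rational bubbles are usually regarded as fragile, since an economy that can sustain one typically has another equilibrium without it. Tirole (1985) and Hirano and Toda (2025) identified an exception. Let $G$ be the gross growth rate of the economy, $G_d$ that of the rents on a long-lived asset ("land"), and $R^*$ the gross steady-state interest rate when there is no land. If

(1) $\quad R^*<G_d<G,$

then every equilibrium should contain a bubble. A price that merely reflected rents would become negligible relative to output, the interest rate would return to $R^*$, and at that rate rents have infinite present value.

The middle step is the difficult one. It has been justified in two-period overlapping generations models and in some special infinite-horizon models. But the benchmark account of low interest rates is that of Aiyagari (1994), in which households facing income risk overaccumulate capital. There the state is the entire wealth distribution, and no general theorem makes the interest rate converge. To our knowledge, whether (1) forces a bubble in that economy has remained open.

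We show that, with logarithmic utility, the answer is yes for Cobb–Douglas technology and no in general. The positive result is quantitative. With full depreciation, no borrowing, and capital share $\alpha$, every equilibrium satisfies

$$\frac{\text{value of land}}{\text{output}}\ \ge\ \alpha\left(\frac{G}{R^*}-1\right)\quad\text{at every date.}$$

Our accounting resembles that in Hirano and Stiglitz (2024). Land and capital compete for one pool of saving. Measured against the productive sector, capital's claim on that pool is linear, and land takes the remainder. If rents lag behind the pool, the price of land outgrows them. In their model saving is proportional to the current wage, so the remainder can be solved for. In ours, saving depends on all past and future prices. Our main step is to show that a suitable *discounted sum* of saving is never below its steady-state counterpart, whatever the path of prices. That inequality is all the accounting needs.

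We consider equilibria without aggregate uncertainty. Section 4 shows that the assumption on technology cannot simply be dropped, and Section 5 shows that logarithmic utility is not a knife edge.

**Section 2. The basic model: an Aiyagari economy with land**

**2.1 The basic environment**

Dates are $t=0,1,\dots$. There is a unit mass of households. Each has a state $s_t$ that follows a finite irreducible Markov chain with transition matrix $\Pi$, and $s_0$ has the stationary distribution. The household supplies $z(s_t)>0$ units of labor, with mean one. Aggregates are expectations across households, denoted by $\mathbb E$.

Output and capital obey

(2) $\quad Y_t=G^tf(k_t),\qquad K_{t+1}=K_t^{1-\delta}I_t^{\delta},\qquad 0<\delta\le1,$

where $k_t=K_t/G^t$, $I_t$ is investment, and $K_0>0$ is given. When $\delta=1$ this is the usual neoclassical model, and $f$ may include undepreciated capital. When $\delta<1$, capital is durable in the log-linear form of Hercowitz and Sampson (1991). Write $g=G^{1/\delta}$.

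**Assumption 1.** $f$ is continuous and concave on $[0,\infty)$ and continuously differentiable on $(0,\infty)$, with $f(0)=0$, $f'>0$, $f'(0+)=\infty$, and $f'(\infty)<g$.

There is one unit of land. It yields $D_t$ units of the good and trades at the ex-dividend price $P_t$.

**Assumption 2.** $D_t>0$, the ratio $D_{t+1}/D_t$ is bounded, and $\sum_tD_t/G^t<\infty$.

The leading case is $D_t=D_0G_d^t$ with $G_d<G$.

**2.2 The behavior of firms and households**

The wage is $w_t=G^t[f(k_t)-k_tf'(k_t)]$. The term in brackets is positive and nondecreasing in $k_t$. Competitive producers of new capital spend the share $\delta$ of its value on investment goods and the rest on used capital. Hence the market value of $K_{t+1}$ is $J_t=I_t/\delta$. Capital, land, and loans all pay the same gross return:

(3) $\quad R_{t+1}J_t=f'(k_{t+1})K_{t+1}+(1-\delta)J_{t+1},\qquad R_{t+1}P_t=D_{t+1}+P_{t+1}.$

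A household maximizes the expectation of $\sum_t\beta^t\log c_t$, with $0<\beta<1$, subject to

(4) $\quad c_t+a_t=R_ta_{t-1}+z(s_t)w_t,\qquad R_{t+1}a_t\ge-\theta w_{t+1}.$

Here $\theta$, with $0\le\theta<\min_s z(s)$, is the amount of next period's labor that can be pledged. A plan is optimal if no feasible plan yields a utility gain through date $N$ whose upper limit, as $N\to\infty$, is positive.

At date 0, $R_0a_{-1}$ stands for the value of initial holdings. These are nonnegative amounts of capital and land, and inherited loans of at least $-\theta w_0$ that sum to zero. Their joint distribution with $s_0$ is arbitrary, subject to finite means. Later shocks depend on the past only through the current state.

*The competitive equilibrium*

An equilibrium consists of sequences $I_t>0$ and $P_t\ge0$ satisfying (2) and (3), and optimal plans such that $\mathbb Ea_t=J_t+P_t$. With $C_t=\mathbb Ec_t$, summing (4) gives

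(5) $\quad C_t+I_t=Y_t+D_t.$

Fix $\bar k\ge k_0$ with $f(\bar k)+\sup_tD_t/G^t\le g\bar k$. By (2), (5), and induction, $k_t\le\bar k$ and $I_t/G^t\le g\bar k$ in any equilibrium.

**2.3 Aggregate dynamics**

It is convenient to work with present values. Let $q_0=1$ and $q_{t+1}=q_t/R_{t+1}$, and define

$$\omega_t=q_tw_t,\qquad e_t=q_tc_t,\qquad v_t=q_ta_t+\theta\omega_{t+1},\qquad v_{-1}=R_0a_{-1}+\theta\omega_0.$$

Thus $v_t$ is wealth in excess of the borrowing limit, and (4) becomes

(6) $\quad e_t+v_t=v_{t-1}+y_t(s_t),\qquad v_t\ge0,\qquad y_t(s)\equiv(z(s)-\theta)\omega_t+\theta\omega_{t+1}.$

Let $H_s[x]=\big(\sum_{s'}\Pi(s,s')/x(s')\big)^{-1}$ be the conditional harmonic mean. The Euler inequality is

(7) $\quad \beta e_t\le H_{s_t}[e_{t+1}].$

The function $H_s$ is increasing, concave, and homogeneous of degree one, and it fixes constants. It is therefore superadditive, and it is at most the arithmetic mean. In particular, $C_{t+1}\ge\beta R_{t+1}C_t$.

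Let $\psi(k)=kf'(k)/[f(k)-kf'(k)]$ be the ratio of capital income to labor income. Market clearing and (3) give

(8a) $\quad \mathbb Ev_t=q_tP_t+q_tJ_t+\theta\omega_{t+1},$

(8b) $\quad q_tJ_t=\psi(k_{t+1})\omega_{t+1}+(1-\delta)q_{t+1}J_{t+1}.$

Equation (8a) divides saving among land, capital, and pledged wages.

By (3), $P_t>0$, the sequence $q_tP_t$ is decreasing, and

(9) $\quad P_0=\sum_{t\ge1}q_tD_t+\lim_{t\to\infty}q_tP_t,\qquad q_tP_t=P_0\prod_{n=1}^t(1+D_n/P_n)^{-1}.$

Land has a *bubble* if the limit is positive. The product formula shows that this happens exactly when $\sum_tD_t/P_t<\infty$ (Montrucchio 2004).

**Proposition 1 Existence of equilibrium and survival of capital**

Under Assumptions 1 and 2, an equilibrium exists. In every equilibrium, $k_t$ is bounded away from zero and $P_t/G^t$ is bounded above.

The proof is in Appendices A1 and A2. Land cannot crowd capital out completely, because long-lived households would cut consumption when capital became very scarce.

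**Section 3. Land prices along every equilibrium path**

*Steady-state saving*

Suppose that wages grow at the rate $G$ and the interest rate is constant at $\rho G$, with $0<\rho<1$. Then $\mathbb Ev_t/\omega_t$ converges to a limit $A(\rho)$ that does not depend on initial wealth (Appendix A1). This is the usual stationary saving curve, measured from the borrowing limit. It depends only on $\beta$, $\theta$, and the income process.

A *balanced growth path of the landless economy* is an equilibrium with $D_t\equiv P_t\equiv0$ and constant $k_t=k^*$, for some initial holdings. If its interest rate is $R^*=\rho^*G<G$, then (8) gives $\rho^*>1-\delta$ and

(10) $\quad A(\rho^*)=\dfrac{\theta}{\rho^*}+\dfrac{\psi(k^*)}{\rho^*-1+\delta}.$

*Saving along an arbitrary path*

Imagine a family with one member living at each calendar date, all of whom experience the same sequence of shocks. Give the date-$n$ member the weight $\rho^n$ and pool their accounts. Since (6) is linear, the family's budget resembles that of one household facing the constant rate $\rho G$. Since $H_s$ is superadditive, pooled consumption obeys that household's Euler inequality. So the family saves at least as much as that household would. Appendix A3 turns this into a proof of the following result.

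**Proposition 2 Discounted saving is at least its steady-state level**

Let $\{\omega_t\}$ be any positive sequence, and let households follow any plans with $e_t>0$ that satisfy (6) and (7), with $v_{-1}\ge0$ integrable. Let $0<\rho<1$, and suppose that $\Omega_t\equiv\sum_{n\ge0}\rho^n\omega_{t+n}$ is finite. Then, for every $t$,

(11) $\quad \sum_{n\ge0}\rho^n\,\mathbb Ev_{t+n}\ \ge\ A(\rho)\,\Omega_t.$

The weight $\rho$ need not be related to the actual interest rates.

*A floor under the price of land*

Let $\bar\psi=\sup_{0<k\le\bar k}\psi(k)$. Suppose that some $\rho\in(1-\delta,1)$ satisfies

(12) $\quad A(\rho)\ \ge\ \dfrac{\theta}{\rho}+\dfrac{\bar\psi}{\rho-1+\delta}.$

Consider any equilibrium in which

(13) $\quad \sum_tq_t(\rho G)^t<\infty.$

Both $w_t/G^t$ and $J_t/G^t$ are bounded. Hence $\Omega_t$ and $\hat J_t\equiv\sum_{n\ge0}\rho^nq_{t+n}J_{t+n}$ are finite. Multiplying (8b) at date $t+n$ by $\rho^{n+1}$ and summing gives

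$$\rho\hat J_t\le\bar\psi(\Omega_t-\omega_t)+(1-\delta)\hat J_t.$$

Now substitute (8a) into (11). Using this bound, the fact that $q_tP_t$ does not increase, and finally (12), we obtain

$$A(\rho)\Omega_t\ \le\ \frac{q_tP_t}{1-\rho}+\left[\frac{\bar\psi}{\rho-1+\delta}+\frac{\theta}{\rho}\right](\Omega_t-\omega_t)\ \le\ \frac{q_tP_t}{1-\rho}+A(\rho)(\Omega_t-\omega_t).$$

The unknown sum $\Omega_t$ cancels, leaving

(14) $\quad P_t\ \ge\ (1-\rho)A(\rho)\,w_t.$

Rents are needed only to guarantee (13). If $\inf_tD_t/(\rho G)^t>0$, then (13) holds in every equilibrium, because $\sum_{t\ge1}q_tD_t\le P_0$.

By (14) and Proposition 1, $P_t/G^t$ then lies between two positive constants. Assumption 2 gives $\sum_tD_t/P_t<\infty$, so $q_tP_t$ has a positive limit. It follows that $q_tG^t$ also lies between two positive constants. We have proved the following.

**Proposition 3 Bubble necessity with a general technology**

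Under Assumptions 1 and 2, suppose that some $\rho\in(1-\delta,1)$ satisfies (12) and $\inf_tD_t/(\rho G)^t>0$. Then in every equilibrium:

(3-i) Land has a bubble, and the bubble's share of the land price tends to one.

(3-ii) The floor (14) holds at every date, and $\inf_tP_t/Y_t>0$.

(3-iii) $R_1\cdots R_t/G^t$ is bounded above and away from zero. In particular, the geometric average interest rate converges to $G$.

*Constant factor shares*

If $f(k)=k^\alpha$, then $\psi\equiv\alpha/(1-\alpha)$ and $w_t=(1-\alpha)Y_t$. By (10), condition (12) holds with equality at $\rho^*$. This yields our main result.

**Proposition 4 Bubble necessity in the Aiyagari economy**

Let $f(k)=k^\alpha$ with $0<\alpha<1$, and let Assumption 2 hold. Suppose that the landless economy has a balanced growth path with interest rate $R^*=\rho^*G<G$, and that $\inf_tD_t/(R^*)^t>0$. For geometric rents, these conditions say that

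$$R^*\le G_d<G.$$

Then, for any initial capital and holdings, an equilibrium exists, and every equilibrium satisfies (3-i)–(3-iii). Moreover, at every date,

(15) $\quad \dfrac{P_t}{Y_t}\ \ge\ (1-\rho^*)\left[\dfrac{\alpha}{\rho^*-1+\delta}+\dfrac{(1-\alpha)\theta}{\rho^*}\right].$

The bracket is the value of capital plus the borrowing limit, relative to output, on the landless path. The floor does not depend on the level of rents or on the wealth distribution. With $\delta=1$ and $\theta=0$ it equals $\alpha(G/R^*-1)$. When $\delta=1$, (3-iii) also says that land crowds out capital until its geometric average reaches the golden rule.

The derivation of (14) applies to the landless economy as well, where $P_t=0$ contradicts it. Under the hypotheses of Proposition 4, every landless equilibrium, convergent or not, therefore has $\sum_tq_t(R^*)^t=\infty$. This is what replaces convergence to the steady state. It also shows that $R^*$ is the only balanced growth interest rate.

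**Section 4. The limits of bubble necessity**

When incomes alternate between two levels, as in Townsend (1980), equilibria can be written down explicitly (Appendix A4).

**Proposition 5 The threshold and the floor are best possible**

There are Cobb–Douglas economies with $R^*<G$ that have the following properties.

(5-i) For every $G_d\in(0,R^*)$, there are rents with $D_t/G_d^t$ converging to a positive limit, and initial holdings, for which some equilibrium has no bubble.

(5-ii) For suitable income levels and rents satisfying the hypotheses of Proposition 4, the limit of $P_t/Y_t$ exceeds the floor (15) by a factor arbitrarily close to one.

One might hope to replace $\bar\psi$ in (12) by the steady-state value $\psi(k^*)$. Condition (1) would then suffice for every technology. This is false (Appendix A5).

**Proposition 6 Failure of bubble necessity with variable factor shares**

There is an economy satisfying Assumptions 1 and 2, with geometric rents, whose landless version has exactly one balanced growth interest rate $R^*$, and in which $R^*<G_d<G$. Yet it has an equilibrium with no bubble and with $P_t/Y_t\to0$.

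In that equilibrium capital does not collapse. It oscillates, and the average interest rate over the cycle exceeds both $R^*$ and $G_d$. Proposition 4 shows that constant shares exclude such an escape from the bubble.

**Section 5. Discussions**

**Discussion 1. Other preferences**

Logarithmic utility removes the interest rate from (7). For nearby preferences its effect is small, which is enough when (1) is strict (Appendix A6).

**Proposition 7 Robustness to risk aversion**

In the setting of Proposition 4, let rents be geometric with $R^*<G_d<G$, where $R^*$ is the rate under logarithmic utility. There is a neighborhood of one such that, for constant relative risk aversion $\gamma$ in that neighborhood, every equilibrium has a bubble and $\inf_tP_t/Y_t>0$.

We do not claim existence for $\gamma\ne1$, and we do not determine the exact threshold there. For Cobb–Douglas output with partial *linear* depreciation, factor shares in gross output vary, and we obtain only the sufficient condition (12).

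**Discussion 2. Related literature**

That borrowing limits can support bubbles among infinitely lived agents goes back to Bewley (1980) and Kocherlakota (1992). Santos and Woodford (1997) give general restrictions. Necessity originates with Wilson (1981) and Tirole (1985).

The closest paper is Hirano and Toda (2025). They establish necessity in an overlapping generations exchange economy, and in a logarithmic Diamond economy along paths where capital does not collapse. They also treat two infinite-horizon economies, one with investment shocks and one with preference shocks. None of these combines labor income risk with capital accumulation.

Pham and Toda (2026a, b) show that Tirole's claim can fail through a collapse of capital, even with Cobb–Douglas technology. They restore it under restrictions on initial capital and rents, using the monotonicity of a two-dimensional system. Proposition 4 needs no such restrictions, and the failure in Proposition 6 has a different cause. Bosi, Le Van, and Pham (2025) treat nonstationary two-period exchange economies, including boundary cases. Bloise and Citanna (2019) show that, under a gains-from-trade assumption, bubbles emerge in the limit as real assets become scarce.

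For heterogeneous-agent production economies without land, Miao (2006) and Cao (2020) prove existence. Light (2020) gives conditions for a unique steady state, and Walsh (2026) constructs an Aiyagari economy with several. Ndiaye (2026) obtains uniqueness of transitions in an exchange economy, conditional on gross substitutes. Our argument requires neither uniqueness nor convergence of transitions.

The division of saving between land and capital, and the link between lagging rents and bubbles, also appear in Hirano and Stiglitz (2024, equation (13) and Appendices O3 and O5). Several ingredients are borrowed. The concavity used in Proposition 2 is the same force that makes consumption functions concave in Carroll and Kimball (1996). The operator in Appendix A1 is the time iteration of Coleman (1990). Appendix A4 recovers rents from a chosen path, as Pham and Toda (2026b) do. The pooling of calendar dates, inequality (11), and the floor (14) appear to be new.

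**Conclusion**

Bubble necessity does not depend on short lives or on a low-dimensional state. In the logarithmic, Cobb–Douglas Aiyagari economy, one steady-state interest rate is enough to show that land is overvalued in every equilibrium and to bound its price from below at every date. When factor shares vary, the steady state can mislead, since fluctuations may keep interest rates high enough on average for rents alone to support the price.

**Appendix**

**A1. The household problem**

*The operator.* Let $\mathcal C$ be the set of functions $\varphi(x,s)$, $x>0$, such that $\varphi$ and $x-\varphi$ are nondecreasing in $x$ and $(1-\beta)x\le\varphi\le x$. These functions are 1-Lipschitz, so $\mathcal C$ is compact under locally uniform convergence.

For $\rho>0$ and a positive vector $y$, let $\mathcal T_{\rho,y}\varphi(x,s)$ be the largest $e\in(0,x]$ such that

(A1-1) $\quad \beta\rho e\le H_s\big[\varphi(\rho(x-e)+y(s'),s')\big].$

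The left side is strictly increasing in $e$. The right side is positive, continuous, and nonincreasing. So the largest $e$ is the unique one that either gives equality or equals $x$ and satisfies the inequality. It follows that $\mathcal T_{\rho,y}\varphi$ is monotone in $\varphi$ and continuous in $(\varphi,y)$.

The operator maps $\mathcal C$ into itself. First, $e=(1-\beta)x$ satisfies (A1-1). Second, raising $x$ relaxes (A1-1), so consumption is nondecreasing. Third, suppose that saving $x-e$ were lower at a higher $x$. Equality would hold at the lower $x$, while at the higher $x$ the left side would be larger and the right side no larger. This is impossible.

*Optimal plans.* Given the incomes in (6), define the $N$-horizon functions by $\varphi_N=x$ and

(A1-2) $\quad \varphi_t=\mathcal T_{1,y_{t+1}}\varphi_{t+1}.$

As $N\to\infty$ they decrease to an infinite sequence in $\mathcal C$ satisfying (A1-2). Take any such sequence, and let $e_t=\varphi_t(v_{t-1}+y_t(s_t),s_t)$. This plan satisfies (7), with equality when $v_t>0$, and

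(A1-3) $\quad v_t\le\beta e_t/(1-\beta).$

Let $(\tilde e,\tilde v)$ be another feasible plan of the same household. Concavity, summation by parts, and complementary slackness give

$$\sum_{t\le N}\beta^t\,\mathbb E[\log\tilde e_t-\log e_t]\ \le\ \sum_{t\le N}\beta^t\,\mathbb E\frac{\tilde e_t-e_t}{e_t}\ \le\ \beta^N\,\mathbb E\frac{v_N}{e_N}\ \to\ 0.$$

If the plans differ, the first inequality is eventually strict by a fixed amount. Hence our plan is the unique optimum, and (7) and (A1-3) hold in every equilibrium.

*The stationary problem.* For $0<\rho<1$, put $y^\rho(s)=z(s)-\theta+\theta/\rho$. Let $\varphi^0=x$ and $\varphi^{n+1}=\mathcal T_{\rho,y^\rho}\varphi^n$. These functions decrease to a fixed point $\varphi^\infty$.

If $\omega_t$ is proportional to $\rho^{-t}$, the functions $\omega_t\varphi^\infty(x/\omega_t,s)$ satisfy (A1-2). Thus $u_t=v_t/\omega_t$ follows $u_t=\Gamma(u_{t-1},s_t)$, where

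$$\Gamma(u,s)=x-\varphi^\infty(x,s)\quad\text{at }x=\rho u+y^\rho(s).$$

The map $\Gamma$ is nondecreasing and $\rho$-Lipschitz in $u$.

Along a stationary chain, let $u^{(m)}$ be the current wealth of a household that started from zero $m$ periods ago. It increases with $m$ and is bounded by $\max y^\rho/(1-\rho)$. Its limit is a stationary wealth process, whose mean is $A(\rho)$. By the Lipschitz property, mean wealth converges to $A(\rho)$ from any integrable start.

**A2. Proof of Proposition 1**

Write $i_t=I_t/G^t$, so that $gk_{t+1}=(gk_t)^{1-\delta}i_t^\delta$.

*A bound on investment.* We claim that for small $\eta\in(0,gk_0]$, the following conditions cannot all hold:

(A2-1) $\quad \eta/g\le k_t\le\bar k,\qquad 0<i_t\le\eta,\qquad C_t+I_t\ge Y_t+D_t,\qquad C_{t+1}\le Y_{t+1}+D_{t+1}.$

Here $R_{t+1}$ is given by (3) with $J_{t+1}\ge0$, and $C_{t+1}\ge\beta R_{t+1}C_t$.

Suppose that they do. Then $i_t\le gk_{t+1}\le gk_t$ and $k_{t+1}\le\bar k^{1-\delta}(\eta/g)^\delta$. Therefore

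$$R_{t+1}\ \ge\ \delta f'(k_{t+1})\frac{K_{t+1}}{I_t}\ \ge\ \frac{\delta G}{g}\,f'\big(\bar k^{1-\delta}(\eta/g)^\delta\big),$$

which tends to infinity as $\eta\to0$. For small $\eta$ we have $f(\eta/g)\ge2\eta$, so $C_t\ge(Y_t+D_t)/2$. Let $L\ge G$ be an upper bound on $D_{t+1}/D_t$. Then $C_{t+1}\le L(Y_t+D_t)\le2LC_t$. This is a contradiction once $\beta R_{t+1}>2L$.

In any equilibrium, (5) and induction now give $i_t>\eta$ and $k_t\ge\eta/g$. By (8a), (A1-3), and (5), we also have $P_t\le\beta(Y_t+D_t)/(1-\beta)$. This proves the bounds.

*Finite horizons.* Fix $N\ge1$ and set $I_N=P_N=\omega_{N+1}=0$. A point $(i_0,\dots,i_{N-1})$ in $[\eta,g\bar k]^N$ determines $k_t\in[\eta/g,\bar k]$. Through (3) it also determines all returns and land prices. Let households use the $N$-horizon functions, so that $a_N=0$.

Each $C_t$ is continuous in the chosen point, by Appendix A1 and dominated convergence. The map

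$$i_t\ \mapsto\ \max\{\eta,\ (Y_t+D_t-C_t)/G^t\}$$

sends the box into itself, so it has a fixed point by Brouwer's theorem. At that point $Z_t\equiv C_t+I_t-Y_t-D_t$ is nonnegative for $t<N$, and it is zero unless $i_t=\eta$.

Summing the budget constraints and using (3) gives

$$q_t(\mathbb Ea_t-J_t-P_t)=-\sum_{n\le t}q_nZ_n.$$

The left side vanishes at $t=N$, so $Z_N\le0$. If some $Z_t$ were positive, the last such date would satisfy (A2-1). Hence every $Z_t$ is zero and all markets clear.

*The limit.* The bound on $P_0$ holds for every $N$. Choose a subsequence of horizons along which $P_0$, each $i_t$, and each $\varphi_t$ converge. By (3), all prices converge too. The limiting functions lie in $\mathcal C$ and satisfy (A1-2), so they generate optimal plans. Wealth is bounded by initial wealth plus cumulative income, so aggregates converge and markets clear in the limit. ∎

**A3. Proof of Proposition 2**

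Relabel dates so that $t=0$, treating everything earlier as part of the household's initial condition. Rescale so that $\Omega_0=1$. We may assume that the left side of (11) is finite.

*Step 1: averaging over initial conditions.* Replace the date-$t$ variables by their expectations given $(s_0,\dots,s_t)$, and replace $v_{-1}$ by its expectation given $s_0$. Given $s_0$, initial conditions are independent of later shocks. So (6) is preserved by linearity and (7) by the concavity of $H_s$. Means are unchanged.

*Step 2: pooling dates.* Let $h=(\dots,s_{-1},s_0)$ be an infinite past of the stationary chain. For a state $s'$ that can follow $s_0$, write $hs'$ for the extended history. Regard $e_t$ and $v_t$ as functions of the last $t+1$ entries of a history.

Put $b=\theta\omega_0/\rho$, so that $b+\sum_{t\ge0}\rho^ty_t=y^\rho$. For $j\ge0$, define

$$E_j=b+\sum_{t\ge j}\rho^te_t,\qquad V_j=\sum_{t\ge j}\rho^tv_t,\qquad X_j=E_j+V_j.$$

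By stationarity, $\mathbb EV_0$ is the left side of (11). Summing (6) gives

(A3-1) $\quad X_0(hs')=v_{-1}(s')+\rho V_0(h)+y^\rho(s'),$

(A3-2) $\quad X_{j+1}(hs')\le\rho V_j(h)+y^\rho(s').$

By (A3-1), the histories with $X_0<\infty$ have probability one and are closed under extension. We restrict attention to them.

If $h$ ends in $s$, then (7), $\beta\rho<1$, and superadditivity give

(A3-3) $\quad \beta\rho E_j(h)\ \le\ b+\sum_{t\ge j}\rho^{t+1}H_s[e_{t+1}(hs')]\ \le\ H_s[E_{j+1}(hs')].$

*Step 3: comparison with the stationary household.* We claim that $E_j(h)\le\varphi^n(X_j(h),s)$ for all $n$, $j$, and $h$. For $n=0$ this says that $V_j\ge0$. If the claim holds for $n$, then (A3-3), (A3-2), and monotonicity give

$$\beta\rho E_j(h)\ \le\ H_s\big[\varphi^n\big(\rho(X_j(h)-E_j(h))+y^\rho(s'),s'\big)\big].$$

Thus $e=E_j(h)$ satisfies (A1-1) at $x=X_j(h)$. This proves the claim for $n+1$.

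Letting $n\to\infty$ gives $V_0\ge X_0-\varphi^\infty(X_0,s)$. The right side is nondecreasing in $X_0$, so (A3-1) implies

$$V_0(hs')\ \ge\ \Gamma(V_0(h),s').$$

Iterate this $m$ times and use $V_0\ge0$ to obtain $V_0\ge u^{(m)}$ almost surely. Taking expectations and letting $m\to\infty$ gives $\mathbb EV_0\ge A(\rho)$. ∎

**A4. Proof of Proposition 5**

Let $\delta=1$ and $\theta=0$. Labor alternates between $z_h$ and $z_l=2-z_h$. Put

$$\kappa=\frac{\alpha}{1-\alpha},\qquad M=\frac{\beta z_h}{2+2\beta},\qquad \rho^*=\frac1M\left(\kappa+\frac{z_l}{2+2\beta}\right).$$

Take $\kappa<\beta/(1+\beta)$ and $z_l$ small, so that $\rho^*<1$.

Choose $\mu\in\{1,1/\rho^*\}$ and $\lambda\in(0,1)$. For $t\ge-1$, let $\omega_t$ be proportional to $\mu^t+\varepsilon\lambda^t$, with $\omega_0=w_0$. Take $\varepsilon>0$ small enough that $\omega_{t+1}\ge\beta\omega_t$ for all $t$.

Let high earners start with nothing and spend $e^h_t=(z_h\omega_t+z_l\omega_{t+1})/(1+\beta)$. Let low earners spend all they have, which is $\beta e^h_{t-1}$. Then (7) is an equality for high earners. For low earners it reads $\beta^2e^h_{t-1}\le e^h_{t+1}$, which holds. Since $v_t/e_t$ is bounded, the argument of Appendix A1 shows that these plans are optimal.

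Define

$$K_{t+1}=\kappa w_t\frac{\omega_{t+1}}{\omega_t},\qquad q_t=\frac{\omega_t}{w_t},\qquad Q_t=M(\omega_t-\rho^*\omega_{t+1}).$$

Then $q_t/q_{t+1}=f'(k_{t+1})$ and $\mathbb Ev_t=q_tK_{t+1}+Q_t$. Moreover, $Q_t$ is proportional to $(1-\rho^*\mu)+\varepsilon(1-\rho^*\lambda)\lambda^t$, so it is positive and decreasing.

Set $P_t=Q_t/q_t$ and $D_t=(Q_{t-1}-Q_t)/q_t$, and divide all initial assets equally among the low earners. This is an equilibrium. Since $k_{t+1}=(\alpha/G)(\omega_{t+1}/\omega_t)k_t^\alpha$, capital converges to a positive limit. Hence $D_t$ is asymptotic to a positive multiple of $(G\lambda/\mu)^t$.

The same construction with $\varepsilon=0$ and $\mu=1/\rho^*$ gives the landless balanced growth path, with $R^*=\rho^*G$.

If $\mu=1/\rho^*$ and $\varepsilon>0$, then $Q_t\to0$ and $G_d=\lambda R^*$. This proves (5-i).

If $\mu=1$ and $\lambda>\rho^*$, then Proposition 4 applies and $P_t/w_t\to M(1-\rho^*)$. The ratio of this limit to the floor is $M\rho^*/\kappa=1+z_l/[(2+2\beta)\kappa]$, which tends to one as $z_l\to0$. This proves (5-ii). ∎

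**A5. Proof of Proposition 6**

Let $G=\delta=1$, $\theta=0$, and $\beta=1/2$. Households pass cyclically through four states, with labor $(2-\varepsilon,\varepsilon,\varepsilon,2-\varepsilon)$. For $k\ge1$ outside $(5-\varepsilon,5+\varepsilon)$, let

$$f(k)=\min\{19+0.8k,\ 22+0.2k\}.$$

On that interval let $f'$ be linear, and on $[0,1]$ let $f(k)=0.8k+19(2\sqrt k-k)$. Assumption 1 holds.

We calculate at $\varepsilon=0$. The inequalities that decide the argument are strict and the errors are uniformly $O(\varepsilon)$, so the conclusions hold for small $\varepsilon>0$.

*Saving.* Suppose that $R_t\in[0.2,0.8]$ and $w_t\in[19,22]$. Let a household enter state 1 without wealth, smooth consumption over states 1–3, and consume its wage in state 4. It then consumes $8w_t/7$ in state 1. It saves $6w_t/7$ in state 1 and $2R_tw_{t-1}/7$ in state 2.

The Euler inequality in state 3 is slack, since consumption rises from less than 5 to at least 38. In state 4 it requires $8w_{t+1}/7\ge R_{t+1}w_t$, which holds because $152/7>17.6$. The plan is therefore optimal, and aggregate saving is

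(A5-1) $\quad (3w_t+R_tw_{t-1})/14.$

*The landless steady state.* At $(R,w)=(0.2,22)$, saving is $70.4/14>5$. So there is a balanced growth path with $R^*=0.2$.

Suppose that another has $R>0.2$. Then $k<5+\varepsilon$, and $R\le2$ because $C_{t+1}\ge\beta RC_t$. The Euler inequalities, with nonnegative wealth at the end of state 3, force saving of at least $3/7$ of resources in state 1 and $1/3$ in state 2. Aggregate saving is thus at least $(3+R)w/14$. This exceeds $k$ in each possible case:

- If $k\le1$, then $w=f(k)-Rk\ge17.8k$.
- If $1\le k\le5-\varepsilon$, then $(3+R)w=72.2>70$.
- If $|k-5|\le\varepsilon$, then $w=23-5R$ with $R\in[0.2,0.8]$, and $(3+R)w-70=-1+8R-5R^2\ge0.4$.

Hence $R^*$ is unique.

*An equilibrium without a bubble.* Let $(R_t,w_t)$ equal $(0.8,19)$ at even dates and $(0.2,22)$ at odd dates. By (A5-1), saving is $74.6/14>5$ at even dates and $69.8/14\in(1,5)$ at odd dates.

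Take $D_t=D_0G_d^t$ with $0.2<G_d<0.4$. Since $G_d^2<0.8\times0.2$, rents have finite present value. Let $P_t$ be that value, which is $O(D_0G_d^t)$, and let $K_{t+1}$ be saving minus $P_t$. Let $K_0$ be odd-date saving minus $(P_0+D_0)/R_0$. Distribute initial capital and land in proportion to the plan's odd-date wealth.

For small $D_0$, every $K_t$ lies on the linear segment of $f$ that generates the proposed $(R_t,w_t)$. This is an equilibrium with no bubble and $P_t\to0$, although $R^*<G_d<G$. ∎

**A6. Proof of Proposition 7**

Put $\rho=G_d/G>\rho^*$. Apply Proposition 2, with weight $\rho^*$, to the stationary plan at the rate $\rho G$. This gives $A(\rho)\ge A(\rho^*)$. The right side of (12) is strictly decreasing in $\rho$, so (12) holds strictly at $\rho$.

With risk aversion $\gamma$, the Euler inequality is

$$\beta^{1/\gamma}R_{t+1}^{1/\gamma-1}e_t\ \le\ H^\gamma_{s_t}[e_{t+1}],\qquad H^\gamma_s[x]=\Big(\sum_{s'}\Pi(s,s')x(s')^{-\gamma}\Big)^{-1/\gamma}.$$

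The mean $H^\gamma_s$ has all the properties listed after (7). Hence $C_{t+1}\ge(\beta R_{t+1})^{1/\gamma}C_t$, and the investment bound in Appendix A2 holds with one $\eta$ for all $\gamma\in[1/2,2]$.

By (3), equilibrium interest rates then lie in a compact subset of $(0,\infty)$ that does not depend on $\gamma$. So $\beta_\gamma e_t\le H^\gamma_{s_t}[e_{t+1}]$ in every equilibrium, for a continuous function $\beta_\gamma$ with $\beta_1=\beta$.

For $\gamma$ near one we have $\beta_\gamma<1$, and Appendix A3 applies with $(\beta_\gamma,H^\gamma)$. Stop Step 3 at finite $n$ and $m$. This gives (11) with $A(\rho)$ replaced by $A_{n,m}(\gamma)$, the mean wealth reached in $m$ periods from zero under the rule $\varphi^n$.

Each $A_{n,m}(\gamma)$ is continuous in $\gamma$, and $\sup_{n,m}A_{n,m}(1)=A(\rho)$. Fix $n$ and $m$ such that $A_{n,m}(1)$ satisfies (12) strictly. Then $A_{n,m}(\gamma)$ satisfies it for $\gamma$ near one, and the derivation of (14) gives $P_t\ge(1-\rho)A_{n,m}(\gamma)w_t$. Since $k_t\ge\eta/g$, the conclusion follows from (9). ∎
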